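\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb}

\title[Unstable loci and Schubert cells]
{Unstable loci in flag varieties\\ and\\ the affineness of Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Conv}{\operatorname{Conv}}
\def\mc{\mathcal}
\def\mk{\mathfrak}
\def\ol{\overline}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\newtheorem*{HM}{Hilbert-Mumford criterion}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\hat G$ be a reductive subgroup of a semisimple complex group $G$, acting on $X=G/B$. Sepp\"anen and Tsanov described the unstable locus of any ample line bundle on $X$, and computed its dimension by way of the Kirwan-Ness stratification. We give a short proof of their formulae, using only the Hilbert-Mumford criterion and the Bruhat decomposition. The stratification is replaced by the fact that a complete subvariety of a Schubert cell is finite.

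As an application, we recover the polyhedral cones defined by the codimension of the unstable locus, and the absence of jumps in this codimension. We also include a direct proof of the description of the strata themselves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a reductive subgroup $\hat G$ of a semisimple complex group $G$, one would like to know which irreducible $G$-modules contain $\hat G$-invariants, and how many. The Borel-Weil theorem turns invariants into sections of line bundles $\mc L_\lambda$ on the flag variety $X=G/B$. The common zeros of the invariant sections of the positive powers of $\mc L_\lambda$ form the unstable locus $X^{us}(\lambda)$. Its codimension is positive when such invariants exist. Codimension at least two is the condition under which the quotient can retain information on all line bundles at once.

The first of these conditions has a long history. Berenstein and Sjamaar, \cite{BS}, evaluated Mumford's numerical function on flag varieties and expressed the condition by finitely many linear inequalities on $\lambda$. Irredundant lists resulted from the work of Belkale and Kumar, \cite{BK}, and of Ressayre, \cite{Res}. Sepp\"anen and Tsanov, \cite{ST}, went on to determine the codimension for every ample $\mc L_\lambda$. Their main theorem writes $X^{us}(\lambda)$ as a finite union of sets $\hat GP_jx_w$, where the $P_j$ are certain parabolic subgroups of $G$ and the $x_w$ are torus-fixed points. It then computes the dimension from those terms which have the expected dimension. For later applications, see \cite{TS}.

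The difficulty lies in showing that the remaining terms can be ignored. In \cite{ST} this comes from the stratification theorem of Kirwan and Ness, \cite{Kir}, \cite{Ness}. One chooses a norm on one-parameter subgroups, selects the optimal ones, and examines semistability for their centralizers. The optimal subgroups vary with $\lambda$ and need not define any of the $P_j$, so a further reduction is required. The uniqueness of an optimal direction, due to Kempf, \cite{Kempf}, plays a similar role in \cite{BK}, in \cite{Res}, and in the Harder-Narasimhan lemma of Kapovich, Leeb and Millson, \cite[\S 3.5]{KLM}.

Our observation is that a dimension count needs only finiteness, not uniqueness, and that finiteness has an elementary source. Fix an unstable point $x$ and an index $j$ for which some destabilizing orbit $P_jx_w$ meets $\hat Gx$, and take the smallest such orbit. The $\hat G$-translates of this orbit passing through $x$ are parametrized by a variety which is complete, by minimality, and which lies in a Schubert cell of $G/P_j$. So it is finite, and $\hat GP_jx_w$ has the expected dimension. The full argument is in Section \ref{Sect Main}. It involves no norm, no optimal subgroup and no Levi subgroup, and it applies to all dominant weights. We have not found it in the literature. Unlike Kempf's theorem, it does not produce maps of degree one, so it does not yield the irredundant lists mentioned above.

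The other ingredients are known. The preliminaries in Lemmas \ref{Lemma Orbits} and \ref{Lemma Rays} appear in \cite{BS} and \cite{ST}. The main theorem of \cite{ST} has a second, detailed form, which lists the strata. We prove it in Section \ref{Sect Strata} without quoting the stratification theorem, by a condensed version of the arguments in \cite{Kempf}, \cite{RR} and \cite[\S 12]{Kir}; no other section depends on it. In Section \ref{Sect Cones} we treat the variation of the codimension by means of the $\mP^1$-fibrations of $X$, a standard device, cf. \cite{RS}. The results of \cite{ST} on GIT-chambers, spherical subgroups, the tree algorithm and Mori theory are not discussed here.

\section{Setting and statement of the main results}

Let $G$ be a connected semisimple complex group and $\hat G\ne 1$ a connected reductive subgroup. Fix maximal tori $\hat T\subset T$ and a Borel subgroup $B\supset T$ of $G$, with positive roots $\Delta^+$. Let $W$ be the Weyl group of $G$, and put $x_w=wB\in X=G/B$. We write $\Lambda\supset\Lambda^+\supset\Lambda^{++}$ for the weights of $T$, the dominant ones and the regular dominant ones. We write $\hat\Gamma$ for the lattice of one-parameter subgroups of $\hat T$, and $\hat\Gamma^+$ for its elements in a fixed closed Weyl chamber of $\hat G$. This chamber need not be compatible with $B$.

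An element $\xi\in\hat\Gamma_\Q$ defines a parabolic subgroup $P_\xi\supset T$ of $G$, whose roots are those with $\alpha(\xi)\geq0$. Its Levi subgroup $L_\xi$ is the centralizer of $\xi$, with Weyl group $W_\xi$. The corresponding subgroups of $\hat G$ are $\hat P_\xi=\hat G\cap P_\xi$ and $\hat L_\xi=\hat G\cap L_\xi$. Put
\begin{gather*}
r_\xi=\dim G/P_\xi\;,\qquad \hat r_\xi=\dim\hat G/\hat P_\xi\;,\qquad p_\xi(w)=\dim P_\xi x_w\;,\\
l_\xi(w)=\#\{\alpha\in\Delta^+: w\alpha(\xi)<0\}\;.
\end{gather*}
Following \cite{ST}, we call the pair $(\xi,w)$ {\it fit} if $\dim\hat GP_\xi x_w=\hat r_\xi+p_\xi(w)$.

Let $P_1,\dots,P_q$ be the maximal members of the family $\{P_\xi:\xi\in\hat\Gamma^+\setminus\{0\}\}$. Each $P_j$ is defined by a unique indivisible $\xi_j\in\hat\Gamma^+$ (Lemma \ref{Lemma Rays}), and we abbreviate the index $\xi_j$ to $j$. The main theorem is the following. It concerns any $\lambda$ in the closed real Weyl chamber $\Lambda_\R^+$, with $X^{us}(\lambda)$ defined numerically, by (\ref{For HM}), for nonintegral weights. The empty set has codimension $\infty$.

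\begin{thmI}
For every $\lambda\in\Lambda_\R^+$,
$$
X^{us}(\lambda)=\bigcup_{j=1}^q\;\bigcup_{w\in W:\; w\lambda(\xi_j)>0}\hat GP_jx_w\;,
$$
and the union is unchanged if only fit pairs $(\xi_j,w)$ are kept. For all $j,w$ one has $\dim\hat GP_jx_w\leq\hat r_j+p_j(w)$. Furthermore,
\begin{align*}
\dim X^{us}(\lambda)&=\max\{\hat r_j+p_j(w)\;:\; w\lambda(\xi_j)>0,\ (\xi_j,w)\ \text{fit}\}\;,\\
\codim X^{us}(\lambda)&=\min\{r_j-\hat r_j-l_j(w)\;:\; w\lambda(\xi_j)>0,\ (\xi_j,w)\ \text{fit}\}\;.
\end{align*}
\end{thmI}

For $\lambda\in\Lambda^{++}$ this contains Theorem I of \cite{ST}. The dimension formula is misprinted there with a minimum; compare \cite[Th. 5.4]{ST}.

To state the detailed form, identify the rational weights of $\hat T$ with $\hat\Gamma_\Q$ by the Killing form $(\,,)$ of $\mk g$. For $\xi\ne0$, let $H_\xi\subset\hat L_\xi$ be the connected reductive subgroup whose Lie algebra is the orthogonal complement of $\xi$. It is denoted $\hat L_\xi/\xi$ in \cite{ST}, and $\hat L_\xi=H_\xi\cdot\xi(\C^*)$. Given $\lambda\in\Lambda^{++}$, put
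$$
(P_\xi x_w)^{ss}=\{y\in P_\xi x_w:\ \lim_{t\to0}\xi(t)y\ \text{is $H_\xi$-semistable}\}\;,\qquad
\beta_{\xi,w}=\frac{w\lambda(\xi)}{|\xi|^2}\,\xi\;.
$$
Let $\mk{SW}_\lambda$ be the set of pairs $(\xi,w)$, with $\xi\in\hat\Gamma^+$ indivisible and $w\in W_\xi\backslash W$, such that $w\lambda(\xi)>0$ and $(P_\xi x_w)^{ss}\neq\emptyset$. The definition of the Kirwan-Ness strata $S_\beta$ is recalled in Section \ref{Sect Strata}.

\begin{thmII}[{cf. \cite[Th. 5.4]{ST}}]
For $\lambda\in\Lambda^{++}$ there is a finite disjoint decomposition
$$
X^{us}(\lambda)=\bigsqcup_{(\xi,w)\in\mk{SW}_\lambda}\hat G\,(P_\xi x_w)^{ss}\;,
$$
and $S_\beta$ is the union of the pieces with $\beta_{\xi,w}=\beta$. For $(\xi,w)\in\mk{SW}_\lambda$, the point $\beta_{\xi,w}$ is the point of $\Conv(W_\xi w\lambda)|_{\hat T}$ nearest to $0$. The corresponding piece has dimension $\hat r_\xi+p_\xi(w)$ and codimension $r_\xi-\hat r_\xi-l_\xi(w)$. In particular, $\codim X^{us}(\lambda)$ is the minimum of the latter numbers over $\mk{SW}_\lambda$.
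\end{thmII}

Finally, put $c(\lambda)=\codim X^{us}(\lambda)$ and $C_k=\{\lambda\in\Lambda_\R^+:c(\lambda)\geq k\}$ for $k\geq1$. The next statement gives the description of these cones in \cite[Th. III]{ST} and the no jump lemma of that article. We make explicit the range of $k$ and the regularity hypothesis.

\begin{thmIII}
{\rm (i)} $C_k$ is the rational polyhedral cone cut out of $\Lambda_\R^+$ by the inequalities $w\lambda(\xi_j)\leq0$, for the fit pairs with $\codim\hat GP_jx_w\leq k-1$. Let $m=\min_j(r_j-\hat r_j)$. If $k\leq m+1$, the pairs with codimension exactly $k-1$ suffice. If $k>m$, then $C_k$ contains no regular weight.

{\rm (ii)} If $\lambda\in\Lambda_\R^+$ is regular, then $c(\lambda)-1\leq c(\mu)\leq c(\lambda)$ for all $\mu$ near $\lambda$. Hence the regular points of $C_{k+1}$ are interior to $C_k$, and $c=k$ on the regular boundary of $C_k$.
\end{thmIII}

\section{The Hilbert-Mumford criterion and parabolic orbits}

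The only result we quote from geometric invariant theory is the following, \cite[Ch. 2, \S1]{MFK}.

\begin{HM}
Let $H$ be a connected reductive group with maximal torus $S$, and let $v$ be a nonzero vector in a finite dimensional $H$-module. The following are equivalent:

{\rm (a)} all homogeneous invariants of positive degree vanish at $v$;

{\rm (b)} for some $h\in H$, some dominant one-parameter subgroup of $S$ is positive on all $S$-weights occurring in $hv$;

{\rm (c)} for some $h\in H$, the convex hull of these weights does not contain $0$.
\end{HM}

For $\lambda\in\Lambda^+$, the bundle $\mc L_\lambda$ defines the map $X\to\mP(V_\lambda)$, $gB\mapsto[gv_\lambda]$, where $v_\lambda$ is a highest weight vector. Let $St(x)$ be the set of $\hat T$-weights occurring in a vector representing the image of $x$. Mumford's function is
$$
M^\xi(x)=\min\{\nu(\xi):\nu\in St(x)\}\;,\qquad \xi\in\hat\Gamma_\Q\;.
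$$
By the Bruhat decomposition, $X$ is the disjoint union of the orbits $P_\xi x_w$, $w\in W_\xi\backslash W$.

\begin{lemma}\label{Lemma Orbits}
{\rm (i)} $\codim P_\xi x_w=r_\xi-l_\xi(w)$.

{\rm (ii)} For $\lambda\in\Lambda^+$, the function $M^\xi$ is constant on $P_\xi x_w$, with value $w\lambda(\xi)$.

{\rm (iii)} If $x_u\in\ol{P_\xi x_w}$, then $u\lambda(\xi)\geq w\lambda(\xi)$ for all $\lambda\in\Lambda_\R^+$.
\end{lemma}

\begin{proof}
The weights of $T_{x_w}X$ are the roots $-w\alpha$, $\alpha\in\Delta^+$. Those normal to the orbit have $w\alpha(\xi)>0$. Since $w\alpha(\xi)\ne0$ for exactly $r_\xi$ positive roots $\alpha$, we get (i).

The set $\{M^\xi\geq a\}$ is the preimage of $\mP(V^{\geq a})$, where $V^{\geq a}\subset V_\lambda$ is the sum of the eigenspaces of $\xi$ with eigenvalue at least $a$. So it is closed and $P_\xi$-stable. As $M^\xi(x_w)=w\lambda(\xi)$, this proves (ii), and also (iii) for $\lambda\in\Lambda^+$. The general case of (iii) follows by linearity.
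\end{proof}

By part (ii), the criterion takes the form
\begin{equation}\label{For HM}
X^{us}(\lambda)=\bigcup_{\xi\in\hat\Gamma^+}\;\bigcup_{w\in W:\;w\lambda(\xi)>0}\hat GP_\xi x_w\;.
\end{equation}
As usual, this serves as the definition when $\lambda\in\Lambda_\R^+$ is not integral.

\section{Instability and Schubert cells}\label{Sect Main}

In this section we prove Theorem I.

\subsection{Extremal one-parameter subgroups}

\begin{lemma}\label{Lemma Rays}
Each $P_j$ equals $P_{\xi_j}$ for a unique indivisible $\xi_j\in\hat\Gamma^+$. Every nonzero $\xi\in\hat\Gamma^+$ is a nonnegative linear combination of those $\xi_j$ for which $P_\xi\subset P_j$.
\end{lemma}

\begin{proof}
The restrictions of the roots of $G$ to $\hat\Gamma_\R$ have no common zero except $0$, and they include the roots of $\hat G$. Their kernels therefore subdivide the Weyl chamber of $\hat G$ into a fan of strictly convex rational cones. The inclusion $P_\xi\subset P_\eta$ says that every root nonnegative on $\xi$ is nonnegative on $\eta$, i.e., that $\eta$ lies in the smallest cone of the fan containing $\xi$. So the $P_j$ correspond to the rays of the fan, and the lemma holds because each cone is spanned by its rays.
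\end{proof}

\subsection{A finiteness lemma}

\begin{lemma}\label{Lemma Finite}
Let $\xi\in\hat\Gamma$, $w\in W$ and $O=P_\xi x_w$. Then $\dim\hat GO\leq\hat r_\xi+p_\xi(w)$. Equality holds if some point $x\in\hat GO$ lies outside $\hat G(\ol O\setminus O)$.
\end{lemma}

\begin{proof}
Write $P=P_\xi$ and $\hat P=\hat P_\xi$. The variety $\hat G\times_{\hat P}O$ is irreducible of dimension $\hat r_\xi+p_\xi(w)$, and it maps onto $\hat GO$. This gives the inequality. By the theorem on the dimension of fibres, equality holds as soon as one nonempty fibre is finite. The fibre over $x$ is
$$
F=\{g\hat P\in\hat G/\hat P\;:\;g^{-1}x\in O\}\;.
$$
By the hypothesis on $x$, this set does not change when $O$ is replaced by $\ol O$. Hence $F$ is closed in $\hat G/\hat P$, and so it is complete.

Now write $x=hB$ with $h\in G$. Then
$$
g^{-1}x\in O\iff g^{-1}h\in PwB\iff g\in hBw^{-1}P\;.
$$
Thus the embedding $\hat G/\hat P\subset G/P$ takes $F$ into $hBw^{-1}P/P$. This is a translate of a Schubert cell, hence an affine space. A complete subvariety of an affine space is finite.
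\end{proof}

\subsection{The unstable locus and its dimension}

\begin{proof}[Proof of Theorem I]
By (\ref{For HM}), every term of the union lies in $X^{us}(\lambda)$. Conversely, let $x\in X^{us}(\lambda)$, say $x\in\hat GP_\xi x_w$ with $\xi\in\hat\Gamma^+$ and $w\lambda(\xi)>0$. Lemma \ref{Lemma Rays} provides $j$ with $P_\xi\subset P_j$ and $w\lambda(\xi_j)>0$. For this $j$, we have
$$
x\in\hat GP_jx_w\qquad\text{and}\qquad w\lambda(\xi_j)>0\;.
$$
Among all $w$ with these two properties, choose one with $p_j(w)$ minimal. The boundary of $P_jx_w$ consists of orbits $P_jx_u$ of smaller dimension, and these satisfy $u\lambda(\xi_j)>0$ by Lemma \ref{Lemma Orbits}(iii). By minimality, $x$ lies in none of the sets $\hat GP_jx_u$. So $(\xi_j,w)$ is fit, by Lemma \ref{Lemma Finite}.

Hence $X^{us}(\lambda)$ is the union of the finitely many terms given by fit pairs, and its dimension is the largest of their dimensions $\hat r_j+p_j(w)$. The inequality for arbitrary $j,w$ is part of Lemma \ref{Lemma Finite}, and the codimension formula follows from Lemma \ref{Lemma Orbits}(i).
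\end{proof}

\section{The Kirwan-Ness strata}\label{Sect Strata}

Fix $\lambda\in\Lambda^{++}$. For $y\in X$, let $\Pi(y)=\Conv St(y)$, and let $\beta(y)\in\hat\Gamma_\Q$ be the point of $\Pi(y)$ nearest to $0$. Only finitely many such polytopes occur. Call $y$ {\it optimal} if $|\beta(gy)|\leq|\beta(y)|$ for all $g\in\hat G$. For dominant $\beta\ne0$, let $Y_\beta$ be the set of optimal $y$ with $\beta(y)=\beta$. The Kirwan-Ness strata are the nonempty sets $S_\beta=\hat GY_\beta$, cf. \cite[\S12]{Kir}.

The nearest point is characterized by the property that $(\,\cdot\,,\beta(y))$ attains its minimum on $\Pi(y)$ at $\beta(y)$. Thus, for all $\eta\in\hat\Gamma_\Q$,
\begin{equation}\label{For Nearest}
M^\eta(y)\leq(\beta(y),\eta)\;,\qquad\text{with equality for }\eta=\beta(y)\;.
\end{equation}

\begin{lemma}\label{Lemma Kempf}
{\rm (i)} $y\in Y_\beta$ if and only if $\beta(py)=\beta$ for all $p\in\hat P_\beta$.

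{\rm (ii)} If $y\in Y_\beta$ and $gy\in Y_\eta$ with $g\in\hat G$, then $\eta=\beta$ and $g\in\hat P_\beta$.
\end{lemma}

\begin{proof}
Let $y\in Y_\beta$ and $p\in\hat P_\beta$. By (\ref{For Nearest}) and Lemma \ref{Lemma Orbits}(ii), $|\beta|^2=M^\beta(py)\leq(\beta(py),\beta)$. Since $|\beta(py)|\leq|\beta|$, this forces $\beta(py)=\beta$.

Conversely, suppose $\beta(py)=\beta$ for all $p\in\hat P_\beta$. Let $g\in\hat G$ and $\eta=\beta(gy)$. By the Bruhat decomposition, $g=p'np$ with $p'\in\hat P_\eta$, $n\in N_{\hat G}(\hat T)$ and $p\in\hat P_\beta$. Then
$$
|\eta|^2=M^\eta(gy)=M^{n^{-1}\eta}(py)\leq(\beta,n^{-1}\eta)\;.
$$
So $|\eta|\leq|\beta|$, which proves (i). In the situation of (ii) we have $|\eta|=|\beta|$, and the same inequality gives $n^{-1}\eta=\beta$. Both $\eta$ and $\beta$ are dominant, so $\eta=\beta$ and $n\in\hat L_\beta$. Hence $g\in\hat P_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem II]
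Every $\hat G$-orbit contains an optimal point $y$, and translating by $N_{\hat G}(\hat T)$ makes $\beta(y)$ dominant. By the Hilbert-Mumford criterion, $\beta(y)\ne0$ exactly when the orbit is unstable. So the finitely many sets $S_\beta$ cover $X^{us}(\lambda)$.

We now compute $Y_\beta$. Let $\xi$ be the indivisible element of $\hat\Gamma$ on the ray of $\beta$. For $y\in P_\xi x_w$, put $y_0=\lim_{t\to0}\xi(t)y$. A vector representing $y_0$ is the lowest $\xi$-eigencomponent of a vector representing $y$. So $y\mapsto y_0$ is a morphism $P_\xi x_w\to L_\xi x_w$, equivariant along the projection $P_\xi\to L_\xi$, and $\Pi(y_0)$ is the face of $\Pi(y)$ on which $(\,\cdot\,,\beta)$ is minimal. Therefore $\beta(y)=\beta$ if and only if $\beta\in\Pi(y_0)$. Since $\xi$ fixes $y_0$, Lemma \ref{Lemma Kempf}(i) becomes
$$
y\in Y_\beta\iff\beta\in\Pi(hy_0)\ \text{ for all }h\in H_\xi\;.
$$
The polytopes $\Pi(hy_0)$ lie in the hyperplane $(\,\cdot\,,\xi)=w\lambda(\xi)$. Orthogonal projection maps this hyperplane bijectively onto $\xi^\perp$. It sends $\beta_{\xi,w}$ to $0$, and $\Pi(hy_0)$ to the weight polytope of $hy_0$ for $H_\xi$. By the Hilbert-Mumford criterion for $H_\xi$, the condition thus says that $\beta=\beta_{\xi,w}$ and $y_0$ is $H_\xi$-semistable. We obtain
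$$
Y_\beta=\bigsqcup_{w\in W_\xi\backslash W:\;\beta_{\xi,w}=\beta}(P_\xi x_w)^{ss}\;.
$$

Each $(P_\xi x_w)^{ss}$ is open in $P_\xi x_w$, and it is $\hat P_\xi$-stable by Lemma \ref{Lemma Kempf}(i). By Lemma \ref{Lemma Kempf}(ii), the sets $\hat G(P_\xi x_w)^{ss}$ are pairwise disjoint and the maps $\hat G\times_{\hat P_\xi}(P_\xi x_w)^{ss}\to X$ are injective. This proves the decomposition and, with Lemma \ref{Lemma Orbits}(i), the dimension formulae.

Finally, $L_\xi x_w$ spans an irreducible $L_\xi$-module with extremal weight $w\lambda$. Hence, for $y\in(P_\xi x_w)^{ss}$, we have $\beta_{\xi,w}\in\Pi(y_0)\subset\Conv(W_\xi w\lambda)|_{\hat T}$. The last polytope lies in the hyperplane above, and $\beta_{\xi,w}$ is the point of that hyperplane nearest to $0$.
\end{proof}

\begin{rem}
In \cite{ST} the orbits are written $P_\xi x_{w\sigma_\xi}$, where $\sigma_\xi^{-1}\xi$ is dominant and $w$ is a shortest coset representative. The length used there is our $l_\xi(w\sigma_\xi)$. The pairs are selected there by the nearest point condition and by semistability for the derived group of $\hat L_\xi$. All pairs in $\mk{SW}_\lambda$ pass both tests, since the derived group lies in $H_\xi$. Any other pair passing them contributes the empty set.
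\end{rem}

\section{The cones $C_k$ and variation of the codimension}\label{Sect Cones}

Theorem III follows from Theorem I and a single descent step.

\begin{lemma}\label{Lemma Descent}
If $l_\xi(w)>0$, there exists $u\in W$ such that

{\rm (i)} $l_\xi(u)=l_\xi(w)-1$;

{\rm (ii)} $u\lambda(\xi)\geq w\lambda(\xi)$ for all $\lambda\in\Lambda_\R^+$, strictly if $\lambda$ is regular;

{\rm (iii)} $\dim\hat GP_\xi x_u\geq\dim\hat GP_\xi x_w-1$.

\noindent In particular, if $(\xi,w)$ is fit, then so is $(\xi,u)$.
\end{lemma}

\begin{proof}
Some positive root $\alpha$ has $w\alpha(\xi)<0$, hence some simple one does. Take $u=ws_\alpha$. Part (i) holds because $s_\alpha$ permutes $\Delta^+\setminus\{\alpha\}$. Part (ii) holds because $u\lambda(\xi)=w\lambda(\xi)-\lambda(\alpha^\vee)\,w\alpha(\xi)$. The $G$-equivariant $\mP^1$-bundle $X\to G/(B\cup Bs_\alpha B)$ identifies $x_u$ with $x_w$. So $\hat GP_\xi x_u$ and $\hat GP_\xi x_w$ have the same image, which gives (iii). The last claim follows from (iii), since $p_\xi(u)=p_\xi(w)-1$.
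\end{proof}

\begin{proof}[Proof of Theorem III]
We shall use that $l_j(w)=0$ means that $w^{-1}\xi_j$ is dominant. In that case $w\lambda(\xi_j)>0$ for every regular $\lambda\in\Lambda_\R^+$.

(i) The first description of $C_k$ restates Theorem I. Let $k\leq m+1$, and let $(\xi_j,w)$ be fit, with $w\lambda(\xi_j)>0$ and $r_j-\hat r_j-l_j(w)<k-1$. Then $l_j(w)>0$. Lemma \ref{Lemma Descent} gives a fit pair whose inequality $\lambda$ also violates, with codimension larger by one. Repeating, we reach codimension $k-1$.

For any $j$, we may choose $w$ with $l_j(w)=0$. The orbit $P_jx_w$ has minimal dimension, so it is closed, and $(\xi_j,w)$ is fit by Lemma \ref{Lemma Finite}. Hence $c(\lambda)\leq r_j-\hat r_j$ for regular $\lambda$.

(ii) For $\mu$ near $\lambda$, each nonzero number $w\lambda(\xi_j)$ has the same sign as $w\mu(\xi_j)$. So $X^{us}(\lambda)\subset X^{us}(\mu)$, and $c(\mu)\leq c(\lambda)$. Choose $j,w$ with $w\mu(\xi_j)>0$ and $\codim\hat GP_jx_w=c(\mu)$. Then $w\lambda(\xi_j)\geq0$. If this number is positive, then $c(\lambda)\leq c(\mu)$. If it is zero, then $l_j(w)>0$, and Lemma \ref{Lemma Descent} gives $\hat GP_jx_u\subset X^{us}(\lambda)$ of codimension at most $c(\mu)+1$. This proves the inequalities.

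It follows that a regular point of $C_{k+1}$ has a neighbourhood in $C_k$. A regular boundary point of the closed cone $C_k$ therefore lies in $C_k\setminus C_{k+1}$.
\end{proof}

\begin{rem}
By (ii), the codimensions on two GIT-classes differ by at most one whenever the closures of the classes share a regular weight. Regularity cannot simply be dropped, as $c(0)=\infty$. In \cite{TS}, too, the cones $C_k$ are taken inside the open Weyl chamber.
\end{rem}

\begin{thebibliography}{KLM}

\bibitem[BK]{BK} P. Belkale, S. Kumar, {\it Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. 166 (2006), 185--228.

\bibitem[BS]{BS} A. Berenstein, R. Sjamaar, {\it Coadjoint orbits, moment polytopes, and the Hilbert-Mumford criterion}, J. Amer. Math. Soc. 13 (2000), 433--466.

\bibitem[KLM]{KLM} M. Kapovich, B. Leeb, J. Millson, {\it Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009), 297--354.

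\bibitem[Ke]{Kempf} G. Kempf, {\it Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem[Ki]{Kir} F. Kirwan, {\it Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, F. Kirwan, {\it Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[N]{Ness} L. Ness, {\it A stratification of the null cone via the moment map}, Amer. J. Math. 106 (1984), 1281--1329.

\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, {\it Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem[R]{Res} N. Ressayre, {\it Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. 180 (2010), 389--441.

\bibitem[RS]{RS} R. W. Richardson, T. A. Springer, {\it The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990), 389--436.

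\bibitem[ST]{ST} H. Sepp\"anen, V. V. Tsanov, {\it Unstable loci in flag varieties and variation of quotients}, Int. Math. Res. Not., published online 2020. Our references are to the 2016 preprint, arXiv:1607.04231.

\bibitem[TS]{TS} V. Tsanov, Y. Staneva, {\it On reductive subgroups of reductive groups having invariants in almost all representations}, arXiv:2110.11066.

\end{thebibliography}

\end{document}
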